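\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lt}{\mathsf{L}}
\newcommand{\rt}{\mathsf{R}}

\title{A short proof that vertex transitive digraphs have long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buci\'c, Hendrey, Mohar, Steiner and Yepremyan proved that every connected vertex transitive digraph on $n\ge2$ vertices has a directed cycle of length $\Omega(n^{1/3})$. They also found such digraphs in which every directed cycle misses $(1-o(1))\ln n$ vertices. Li and Methuku improved these bounds to $\Omega(\sqrt n)$ and $n/12$.

We give a self-contained proof, about a page long, that there is always a directed cycle of length at least $\sqrt{n/6}$. Its main step is that, in any strongly connected digraph, any two cycle separators are met by a common cycle. We also obtain the bound $n/12$ by counting left and right turns in a hexagonal grid.
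\end{abstract}

\section{Introduction}

How long a cycle does symmetry force? Lov\'asz \cite{lovasz} asked in 1969 whether every connected vertex transitive graph has a Hamilton path. Ten years later, Babai \cite{babai79} showed that such a graph on $n\ge3$ vertices has a cycle of length $\Omega(\sqrt n)$. Recent work has raised this to $n^{2/3-o(1)}$ \cite{BCPS}, then to $n^{1-o(1)}$ \cite{LM2}, and then to $\Omega(n)$ \cite{MZ}.

The directed problem goes back to Rankin \cite{rankin} and is much less understood. Connected vertex transitive digraphs can fail to be Hamiltonian (see Trotter and Erd\H{o}s \cite{TE}). Alspach \cite{alspach} asked whether their \emph{perimeter gap}, the number of vertices missed by a longest directed cycle, can be arbitrarily large. Buci\'c, Hendrey, Mohar, Steiner and Yepremyan \cite{BHMSY} showed that it can be $(1-o(1))\ln n$, using a theorem on primes in arithmetic progressions. Li and Methuku \cite{LM} reached $n/12$ by combining parity and divisibility obstructions. We get the same bound from a local obstruction, in digraphs of a type attributed to Milnor.

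\begin{theorem}\label{thm:gap}
For every integer $m\ge3$, some connected vertex transitive digraph on $n=6m^2$ vertices has perimeter gap at least $n/12$.
\end{theorem}

In the other direction, the authors of \cite{BHMSY} proved that there is always a directed cycle of length $\Omega(n^{1/3})$. Li and Methuku \cite{LM} improved this to $\Omega(\sqrt n)$, their estimates giving $\sqrt{n/2700}$. Our main contribution is a much simpler proof of these results.

\begin{theorem}\label{thm:long}
Every connected vertex transitive digraph on $n\ge2$ vertices contains a directed cycle of length at least $\sqrt{n/6}$.
\end{theorem}

Both earlier proofs split according to the diameter. Small diameter is handled by expansion and depth-first search. Large diameter takes most of the work. There one passes to the intersection graph of all directed cycles (weighted, in \cite{LM}), shows that it is nearly transitive, finds a long induced cycle in it by rerouting an extremal induced path along a translated geodesic, and converts this back to a directed cycle.

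We need no case distinction and no auxiliary graph. The whole large diameter argument is replaced by Lemma~\ref{lem:meet}, whose proof takes a few lines and uses no symmetry.

\medskip
\textbf{Notation.} Digraphs are finite and loopless, and their paths and cycles are directed. A pair of opposite arcs is a cycle of length two, called a \emph{digon}. We identify subgraphs with their vertex sets when convenient. An arc \emph{leaves} a set if its tail is in the set and its head is not.

A digraph is \emph{connected} if its underlying graph is, and \emph{strong} if every vertex can reach every other. In a strong digraph, every arc lies on a cycle, and some arc leaves each nonempty proper set of vertices. A connected vertex transitive digraph is strong: all its in- and out-degrees are equal, so each set is left by as many arcs as enter it.

\section{Finding long cycles in vertex transitive digraphs}

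This section proves Theorem~\ref{thm:long}. We first find a cycle $C$ whose deletion leaves only small strong components (Lemma~\ref{lem:separator}). We then show that any two such cycles are met by a common cycle (Lemma~\ref{lem:meet}). By symmetry, any two vertices therefore lie in a strong subgraph made of three cycles. A random image of such a subgraph meets $C$ at least half of the time, which is impossible if all cycles are short.

\subsection{Cycle separators}

\begin{definition}
Let $D$ be a digraph on $n$ vertices. A set of vertices is \emph{large} if it has more than $n/2$ elements. A cycle $C$ is a \emph{separator} if $D-C$ has no large strong component.
\end{definition}

The existence of cycle separators is due to Kao \cite{kao}; see also \cite{AAK}. We include a proof. It is a depth-first search argument, close to that of \cite[Lemma~2.4]{BHMSY}.

\begin{lemma}\label{lem:separator}
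Every strong digraph $D$ with at least two vertices has a separator.
\end{lemma}

\begin{proof}
Choose a longest path $P=v_1\dots v_t$ such that the set $U$ of vertices reachable from $v_t$ in $D-\{v_1,\dots,v_{t-1}\}$ is large. A one-vertex path qualifies, so $P$ exists. Since $D$ is strong, some vertex of $P$ has an in-neighbor in $U$. Let $v_i$ be the first such vertex, and let $w\in U$ be an in-neighbor of it. Form a cycle $C$ by following $P$ from $v_i$ to $v_t$, then a path inside $U$ to $w$, and then the arc $wv_i$. Every arc leaving $U$ ends on $P$, and hence on $C$ by the choice of $i$.

Suppose that $D-C$ has a large strong component $K$. Two large sets intersect, and no arc of $D-C$ leaves $U$, so $K\subseteq U\setminus\{v_t\}$. Extend $P$ inside $U$ until it first hits $K$. The last vertex of this longer path reaches all of $K$ while avoiding the earlier vertices, contrary to the choice of $P$.
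\end{proof}

The next lemma is the key step. It is a directed counterpart of the standard observation that two connected balanced separators of a connected graph intersect or are adjacent.

\begin{lemma}\label{lem:meet}
For any two separators $C_1,C_2$ of a strong digraph $D$, some cycle meets both.
\end{lemma}

\begin{proof}
Suppose not. In particular, $C_1$ and $C_2$ are disjoint. Let $K_1$ be the strong component of $D-C_2$ containing $C_1$, and let $K_2$ be the strong component of $D-C_1$ containing $C_2$.

Take an arc leaving $K_1$ and a cycle $Z$ through it. As $Z$ meets $K_1$ without lying in it, $Z$ meets $C_2$. It therefore avoids $C_1$, and so lies in $K_2$. Thus every arc leaving $K_1$ has both ends in $K_2$. Symmetrically, every arc leaving $K_2$ has both ends in $K_1$.

It follows that no arc leaves $K_1\cup K_2$, so $K_1\cup K_2=V(D)$. Moreover, some arc leaves $K_1$, and its tail is in $K_1\cap K_2$. Hence $|K_1|+|K_2|>|V(D)|$, so $K_1$ or $K_2$ is large, a contradiction.
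\end{proof}

\subsection{Averaging over automorphisms}

We finish by averaging over the automorphism group, as Babai did in \cite{babai79,babai91}.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $D$ be the digraph, let $\ell$ be the length of its longest cycle, and fix a separator $C$ by Lemma~\ref{lem:separator}. The images of $C$ under automorphisms are separators, and they cover $V(D)$. For each pair of vertices $u,v$, take a separator through $u$, a separator through $v$, and, by Lemma~\ref{lem:meet}, a cycle meeting both. Their union $S_{uv}$ is a strong subgraph which contains $u$ and $v$ and has at most $3\ell$ vertices.

Choose vertices $u,v$ and an automorphism $\phi$ independently and uniformly at random. Then $\phi(u)$ and $\phi(v)$ are independent uniform vertices, so they lie in a common strong component of $D-C$ with probability at most $1/2$. Whenever they do not, the strong subgraph $\phi(S_{uv})$ must meet $C$. On the other hand, given $u$ and $v$, transitivity shows that $\phi$ sends each vertex of $S_{uv}$ into $C$ with probability $|C|/n\le\ell/n$. By the union bound,
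\[
\frac12\;\le\;\mathbb{P}\bigl(\phi(S_{uv})\cap C\ne\emptyset\bigr)\;\le\;3\ell\cdot\frac{\ell}{n},
\]
and so $\ell\ge\sqrt{n/6}$.
\end{proof}

\section{Perimeter gap of truncated hexagonal grids}\label{sec:gap}

We now prove Theorem~\ref{thm:gap}. Milnor is credited in \cite{nathanson} with the observation that a Cayley digraph with generators $a,b$ of orders two and three has no Hamilton path if the group is large compared with the order of $ab^2$. Morris gives a proof in the appendix to the arXiv version of \cite{morris}. Our digraphs are of this type, with $ab^2$ of order six. We take from that proof the two basic observations, that a right turn skips a vertex and that repeated left turns close up. What we add is a count of the skipped vertices.

Let $\Lambda$ be the lattice of translations of the regular hexagonal tiling of the plane. For $m\ge3$, the quotient of the tiling by $m\Lambda$ is a connected simple cubic graph $H$ with $2m^2$ vertices, drawn on a torus. Obtain a digraph $D$ by turning each vertex of $H$ into a counterclockwise triangle and each edge into a digon. Formally, the vertices of $D$ are the $n=6m^2$ pairs $(x,e)$ with $x$ an end of an edge $e=xy$. There are arcs from $(x,e)$ to $(y,e)$ and to $(x,e')$, where $e'$ follows $e$ counterclockwise around $x$.

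The orientation-preserving symmetries of the tiling normalize $m\Lambda$, so they act on $D$, and they are transitive on the pairs $(x,e)$. Thus $D$ is vertex transitive, and it is clearly connected. The following lemma describes its cycles.

\begin{lemma}\label{lem:turns}
Let $Z$ be a cycle of $D$ of length more than three. Contracting the triangles turns $Z$ into a cycle $Z'$ of $H$. If $Z'$ has length $k$ and makes $r$ right turns, then $|Z|=3k-r$.
\end{lemma}

\begin{proof}
The cycle $Z$ is not a triangle, and it uses at most one arc of each digon. Each passage through a triangle uses two of the three digons attached to it, so $Z$ passes through each triangle at most once. Hence $Z'$ is a cycle. As the triangles run counterclockwise, $Z$ uses two vertices of a triangle where $Z'$ turns right, and all three where $Z'$ turns left.
\end{proof}

It remains to see that a long cycle of $H$ must often turn right.

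\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $Z$ be a cycle of $D$. Since $n\ge54$, we may assume that $|Z|>30$. With the notation of Lemma~\ref{lem:turns}, we then have $10<k\le n/3$. Record the turns of $Z'$ as a cyclic word in $\lt$ and $\rt$. This word does not contain $\lt^5$, since five consecutive left turns take us all the way around a hexagon. Hence $r\ge k/5$ and $|Z|\le 14k/5\le14n/15$, which already gives a linear gap.

To reach $n/12$, consider also the boundary of two adjacent hexagons, whose counterclockwise turns are $\lt^4\rt\lt^4\rt$. Any nine cyclically consecutive turns of this word produce a closed walk of length ten. So the word of $Z'$ contains neither $\rt\lt^4\rt\lt^3$ nor $\lt^3\rt\lt^4\rt$. Writing it as $\rt\lt^{a_1}\cdots\rt\lt^{a_r}$ with $0\le a_i\le4$, we get $a_i+a_{i+1}\le6$ for all $i$ modulo $r$. Summing gives $k-r\le3r$, and so $|Z|=3k-r\le11k/4\le11n/12$.
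\end{proof}

\section{Concluding remarks}

The subgraphs $S_{uv}$ show that a connected vertex transitive digraph whose longest cycle has length $\ell$ has directed diameter less than $3\ell$. The corresponding bound in \cite{LM} is $300\ell$.

The authors of \cite{BHMSY} also ask for examples in which every \emph{path} misses an unbounded number of vertices. The digraphs of Section~\ref{sec:gap} provide them. Split a path of $D$ into maximal segments lying within triangles, and discard the first and last, which have at most six vertices in total. As in Lemma~\ref{lem:turns}, the remaining $k$ segments lie in distinct triangles, so they trace a path of $H$ and $k\le n/3$. This path never turns left at five consecutive inner vertices. The original path therefore has at most $6+3k-\lfloor(k-2)/5\rfloor\le 14n/15+8$ vertices.

A wide range remains between $\sqrt{n/6}$ and $11n/12$. In view of the undirected theorem of Ma and Zhao \cite{MZ}, it is natural to ask whether every connected vertex transitive digraph has a cycle of linear length.

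\end{document}
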